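\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\title[The pointwise exponent of the Brjuno function]{A short proof of the Jaffard--Martin theorem on the Brjuno function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Jaffard and B. Martin proved that the Calder\'on--Zygmund $1$-exponent of the Brjuno function $B$ vanishes at the rationals and equals the inverse of the irrationality exponent elsewhere. We give a short, self-contained proof. We write $B$ as a sum of logarithmic pulses, one for each rational, and use the spacing of fractions to bound the mean oscillation of this sum. This single bound gives the regularity of $B$ when it is applied at an irrational point, and the irregularity of $B$ when it is applied at a rational point.
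\end{abstract}

\maketitle

{\small {\em Keywords:} Brjuno function, irrationality exponent, $p$-exponent, sums of pulses, multifractal analysis.}

\section{Introduction}

Consider an irrational number $x=[a_0;a_1,a_2,\ldots]$ and its convergents $p_n/q_n$, with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(a_0,1)$. The Brjuno function is the $1$-periodic function with values in $(0,+\infty]$ given by
\begin{equation}\label{defB}
B(x)=\sum_{n\ge0}|q_{n-1}x-p_{n-1}|\,\log\frac{|q_{n-1}x-p_{n-1}|}{|q_nx-p_n|}.
\end{equation}

It goes back to the work of J.-C. Yoccoz on the linearization of holomorphic germs \cite{Yo}. S. Marmi, P. Moussa and J.-C. Yoccoz showed that it has bounded mean oscillation \cite{MMY1}, and constructed its complex extension \cite{MMY2}. M. Balazard and B. Martin found its Lebesgue points and the behavior of its averages near the rationals \cite{BM}. Building on their estimates, S. Jaffard and B. Martin obtained its regularity at every point \cite{JM}. Their result involves the following two exponents, the first of which is based on the spaces of Calder\'on and Zygmund \cite{CZ}.

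\begin{df}
For $1\le p<\infty$ and $f\in L^p_{loc}(\R)$, put
\[
M^p_{y,\rho}(f)=\left(\frac1{2\rho}\int_{y-\rho}^{y+\rho}|f(x)|^p\,dx\right)^{1/p},
\qquad M_{y,\rho}=M^1_{y,\rho}.
\]
Given $\al\ge-1/p$, we write $f\in T^p_\al(x_0)$ if $M^p_{x_0,\rho}(f-P)=O(\rho^\al)$ as $\rho\to0$, for some polynomial $P$ of degree less than $\al$ ($P=0$ if $\al\le 0$). The supremum of these $\al$ is the $p$-exponent $h^p_f(x_0)$.
\end{df}

Throughout the paper, {\em $r$ is a rational number and $q\ge1$ is its denominator in lowest terms.}

\begin{df}
The irrationality exponent $\tau(x_0)$ of $x_0\notin\Q$ is the supremum of the numbers $t$ such that
\begin{equation}\label{approx}
|x_0-r|\le q^{-t}\quad\text{for infinitely many } r.
\end{equation}
\end{df}

The convergents show that \eqref{approx} always holds for $t=2$, so that $\tau(x_0)\in[2,+\infty]$. We agree that $1/\infty=0$.

\begin{thm}[Jaffard and Martin]\label{main}
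The function $B$ is locally integrable, and
\[
h^1_B(x_0)=\begin{cases}0&\text{if } x_0\in\Q,\\ 1/\tau(x_0)&\text{if } x_0\notin\Q.\end{cases}
\]
\end{thm}

{\bf Remark:} As explained in \cite{JM}, Jarn\'{\i}k's theorem then shows that the set where $h^1_B=H$ has Hausdorff dimension $2H$, for $0\le H\le1/2$.

\medskip

Our purpose is to simplify the proof of Theorem \ref{main}. The only earlier proof we know of is the one in \cite{JM}. It estimates the term of rank $n$ in \eqref{defB} on an interval $I$, according to the position of $n$ with respect to the depth of the smallest continued fraction cylinder containing $I$. Further cases depend on the subcylinders that meet $I$. It uses several propositions of \cite{BM}, together with inequalities taken from their proofs. The expansion of the averages of $B$ at the rationals, and the treatment of the points where \eqref{defB} diverges, also come from \cite{BM}.

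These cases arise because a term of rank $n\ge1$ has infinitely many singularities. We index the series by the rationals instead. Each term is then a pulse with one singularity, of amplitude $1/q$ and width about $1/q^2$. From there on, the proof rests on the fact that fractions with denominators $q$ and $q'$, if distinct, are at least $1/(qq')$ apart. This gives an oscillation estimate at any point which is not too well approximated by rationals (Proposition \ref{key}). Now a rational is itself poorly approximated by the {\em other} rationals. Hence the same estimate shows that, near a rational, one pulse dominates the oscillation of $B$, and the irregularity follows too. We assume no result about $B$, and only the elementary facts on continued fractions recalled in the proof of Lemma \ref{pulses}.

Several ingredients have precedents. The complex Brjuno function is written as a series over $\Q$ in formula (1.7) of \cite{MMY2} (see \cite{BLM,LMPS} for variants), and the expansion in Lemma \ref{pulses} is a real counterpart of that formula. Sorting localized singularities by their size and their distance to a point is a usual method in multifractal analysis, for instance for Davenport series \cite{Ja} and random sums of pulses \cite{SS}. Finally, testing $B$ against a Haar function placed at a good rational approximation is the idea of \cite{JM}. The lower bound needed for this test (Lemma \ref{haar}) is known in a sharper form \cite{BM,JM}; here it is deduced from Proposition \ref{key}.

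Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}. In Section \ref{sec:other} we check that it also gives two further results of \cite{JM}, on the primitive of $B$ and on its $p$-exponents. Section \ref{sec:end} comments on the scope of the method.

\section{Computation of the $1$-exponent of $B$}\label{sec:proof}

We write $\log^+=\max(\log,0)$. The letter $C$ stands for constants which may differ at each occurrence; unless otherwise stated, they depend only on the exponents $\al,\eps,\sigma,\mu$ introduced below.

\subsection{Expansion of the Brjuno function over the rationals}

\begin{lem}\label{pulses}
There exist functions $f_r:\R\setminus\{r\}\to\R$ such that $B=\sum_{r\in\Q}f_r$ on $\R\setminus\Q$ and
\begin{equation}\label{size}
0\le f_r(x)\le\frac1q\log^+\frac1{q^2|x-r|}.
\end{equation}
Moreover, there are functions $g_r:\R\to\R$ such that, for every $\al\in(0,1)$,
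\begin{equation}\label{shape}
f_r(x)=-\frac{\log|x-r|}q+g_r(x),\qquad |g_r(x)-g_r(y)|\le\frac Cq\big(q^2|x-y|\big)^\al .
\end{equation}
\end{lem}

\begin{proof}
We use three classical facts, see \cite[Chapter X]{HW}. Each rational $r$ has exactly two expansions $[a_0;a_1,\ldots,a_n]$ with $a_0\in\Z$ and positive integers $a_1,\ldots,a_n$; one has $n$ even and the other has $n$ odd. For each of them, $p_{n-1}q_n-p_nq_{n-1}=(-1)^n$. The irrationals whose expansion starts with $a_0,\ldots,a_n$ are the numbers
\[
x=\frac{p_n+up_{n-1}}{q_n+uq_{n-1}},\qquad u\in(0,1)\setminus\Q .
\]

Fix an expansion of $r$, so that $q_n=q$, and set $\lambda=q_{n-1}/q\in[0,1]$. For $x$ as above, the number $t=(-1)^nq^2(x-r)$ equals $u/(1+\lambda u)$. These $x$ are therefore exactly the irrationals for which $0<t<1/(1+\lambda)$. They satisfy
\[
|q_nx-p_n|=\frac tq,\qquad |q_{n-1}x-p_{n-1}|=\frac{1-\lambda t}q ,
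\]
so the term of rank $n$ in \eqref{defB} is $\varphi_\lambda(t)/q$, where
\[
\varphi_\lambda(t)=(1-\lambda t)\log\frac{1-\lambda t}t\quad\text{if } 0<t<\frac1{1+\lambda},
\qquad \varphi_\lambda(t)=0\quad\text{if } t\ge\frac1{1+\lambda}.
\]
Define $f_r(x)=\varphi_\lambda(q^2|x-r|)/q$, where $\lambda$ comes from the even expansion of $r$ if $x>r$, and from the odd one if $x<r$. For irrational $x$, we have just seen that $f_r(x)$ is the term of rank $n$ in \eqref{defB} if $r$ is the $n$-th convergent of $x$, and is $0$ if $r$ is not a convergent. Hence $B=\sum f_r$. Since $0\le\varphi_\lambda(t)\le\log^+(1/t)$, we get \eqref{size}.

The function $\psi_\lambda(t)=\varphi_\lambda(t)+\log t$ equals
\[
(1-\lambda t)\log(1-\lambda t)+\lambda t\log t
\]
for $t\le1/(1+\lambda)$, and $\log t$ for $t\ge1/(1+\lambda)$. Now $v\log v$ is $\al$-H\"older on $[0,1]$, and $\log v$ is $\al$-H\"older on $[1/2,\infty)$. Thus $\psi_\lambda$ is $\al$-H\"older on $[0,\infty)$, uniformly in $\lambda$. As $\psi_\lambda(0)=0$ for every $\lambda$, the two halves of
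$g_r(x)=\big(\psi_\lambda(q^2|x-r|)-2\log q\big)/q$
agree at $r$, and \eqref{shape} follows.
\end{proof}

\subsection{Mean oscillation of the sum of the pulses}

For $y\in\R$, let
\[
\cN(y)=\{r\in\Q:\ |y-r|\le2/q^2\}.
\]
By \eqref{size}, $f_r(y)=0$ if $r\notin\cN(y)$. The next lemma says that $\cN(y)$ is sparse, and that the other pulses contribute little near $y$.

\begin{lem}\label{count}
For all $y\in\R$, $\eps>0$ and $\rho>0$,
\begin{equation}\label{nearfar}
\sum_{r\in\cN(y)}q^{-\eps}\le C
\qquad\text{and}\qquad
M_{y,\rho}\Big(\sum_{r\notin\cN(y)}f_r\Big)\le C\rho^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The rationals with $Q\le q<2Q$ are at least $1/(4Q^2)$ apart, so an interval of length $L$ contains at most $1+4LQ^2$ of them. In particular, at most $17$ of them belong to $\cN(y)$. Summing over $Q=2^j$, $j\ge0$, gives the first bound.

If $r\notin\cN(y)$ and $f_r$ is not identically zero on $[y-\rho,y+\rho]$, then $2/q^2<|y-r|<\rho+1/q^2$. Hence $q>\rho^{-1/2}$ and $|y-r|<2\rho$. For $Q=2^j\rho^{-1/2}$, $j\ge0$, at most $17\cdot4^j$ such rationals satisfy $Q\le q<2Q$. For each of them, \eqref{size} gives $\int_\R f_r\le2/q^3\le2\cdot8^{-j}\rho^{3/2}$. Summing over $j$ and dividing by $2\rho$ gives the second bound.
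\end{proof}

Let $\rho\le1$. The mean of $\log^+(1/|x-r|)$ over an interval of length $2\rho$ is largest when the interval is centered at $r$. So $M_{y,\rho}(f_r)\le q^{-1}\log(e/\rho)$ by \eqref{size}, and Lemma \ref{count} yields
\begin{equation}\label{unif}
M_{y,\rho}(B)\le C\log(e/\rho).
\end{equation}
Therefore {\em $B$ is locally integrable, and $h^1_B\ge0$ everywhere.}

We come to the main estimate. Set $B_y=\sum_{r\ne y}f_r$. On $\R\setminus\Q$, this function equals $B$ if $y$ is irrational, and $B-f_y$ if $y$ is rational.

\begin{prp}\label{key}
Let $\sigma\ge1$ and $0<\al<1/\sigma$. Suppose that $y\in\R$ and $\kappa>0$ satisfy
\begin{equation}\label{dioph}
|y-r|\ge\kappa q^{-\sigma}\quad\text{for every rational } r\ne y.
\end{equation}
Then $B_y(y)$ is finite and, for every $\rho>0$,
\[
M_{y,\rho}\big(B_y-B_y(y)\big)\le C\big((\rho/\kappa)^\al+\rho^{1/2}\big),
\]
where $C$ depends only on $\al$ and $\sigma$.
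\end{prp}

\begin{proof}
First note that
\begin{equation}\label{log}
\int_{-1}^1\big|\log|1+su|\big|\,du\le Cs^\al\qquad(s>0).
\end{equation}
Indeed, if $s\le1/2$, the integrand is at most $2s$. If $s>1/2$, the positive and negative parts of the logarithm contribute at most $2\log(1+s)$ and $2/s$ respectively.

Let $r\in\cN(y)$, $r\ne y$, and put $s=\rho/|y-r|$, so that $q^2\rho\le2s$. Using \eqref{shape}, \eqref{log} and \eqref{dioph} in turn, we obtain
\begin{align*}
M_{y,\rho}\big(f_r-f_r(y)\big)
&\le\frac1{2q}\int_{-1}^1\big|\log|1+su|\big|\,du+\frac Cq(q^2\rho)^\al\\
&\le\frac{Cs^\al}q\le C(\rho/\kappa)^\al q^{\al\sigma-1}.
\end{align*}
Also, $f_r(y)\le Cq^{-1}|y-r|^{-\al}\le C\kappa^{-\al}q^{\al\sigma-1}$ by \eqref{size}. We sum both estimates over these $r$, by the first bound in \eqref{nearfar} with $\eps=1-\al\sigma$. The pulses with $r\notin\cN(y)$ vanish at $y$, and contribute at most $C\rho^{1/2}$ by the second bound.
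\end{proof}

\subsection{Irregularity of the Brjuno function}\label{sec:irreg}

We first apply Proposition \ref{key} at the rationals. For $h>0$, consider the Haar coefficient
\[
\Delta_{r,h}(f)=\frac1h\left(\int_r^{r+h}f(x)\,dx-\int_{r+h}^{r+2h}f(x)\,dx\right),
\]
which is unchanged when a constant is added to $f$.

\begin{lem}\label{haar}
For every $\mu>2$ there exists $h_0>0$ such that $\Delta_{r,h}(B)\ge1/q$ whenever $r\in\Q$ and $0<h\le\min(h_0,q^{-\mu})$.
\end{lem}

\begin{proof}
Fix $\al\in(2/\mu,1)$, and write
\[
B(x)=-\frac{\log|x-r|}q+g_r(x)+B_r(x).
\]
The coefficient $\Delta_{r,h}$ of the first term is exactly $(\log4)/q$. By \eqref{shape}, we have $|\Delta_{r,h}(g_r)|\le Cqh^\al$. The point $y=r$ satisfies \eqref{dioph} with $\sigma=1$ and $\kappa=1/q$, because any other fraction, of denominator $q'$, is at distance at least $1/(qq')$. Hence
\[
|\Delta_{r,h}(B_r)|\le4M_{r,2h}\big(B_r-B_r(r)\big)\le C\big(qh^\al+h^{1/2}\big).
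\]
If $q\le h^{-1/\mu}$, it follows that
\[
\big|q\,\Delta_{r,h}(B)-\log4\big|\le C\big(q^2h^\al+qh^{1/2}\big)\le C\big(h^{\al-2/\mu}+h^{1/2-1/\mu}\big).
\]
The right-hand side does not depend on $r$ and tends to $0$ with $h$, while $\log4>1$.
\end{proof}

We now prove the upper bound in Theorem \ref{main}; here $C$ may also depend on $x_0$. Suppose that $0<\al<\min(1,h^1_B(x_0))$. Since a polynomial $P$ differs from $P(x_0)$ by $O(|x-x_0|)$ near $x_0$, there is a constant $D$ such that $M_{x_0,\rho}(B-D)=O(\rho^\al)$. Let $r$ and $h$ be as in Lemma \ref{haar}. If $\rho=|x_0-r|+2h$ is small enough, then
\begin{equation}\label{test}
\frac hq\le h\,\Delta_{r,h}(B)\le\int_{x_0-\rho}^{x_0+\rho}|B(x)-D|\,dx\le C\big(|x_0-r|+2h\big)^{1+\al}.
\end{equation}

If $x_0$ is rational, taking $r=x_0$ and $h\to0$ gives a contradiction. So $h^1_B(x_0)\le0$.

If $x_0$ is irrational, let $t\ge2$ satisfy \eqref{approx}, and let $\mu>t$. Taking $r$ from \eqref{approx} and $h=q^{-\mu}$, we get $q^{-\mu-1}\le Cq^{-t(1+\al)}$ for arbitrarily large $q$. Thus $t(1+\al)\le\mu+1$, and letting $\mu\to t$ gives $\al\le1/t$. Consequently $\al\le1/\tau(x_0)$. Since $1/\tau(x_0)<1$, this proves that $h^1_B(x_0)\le1/\tau(x_0)$, whether $\tau(x_0)$ is finite or not.

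\subsection{Regularity of the Brjuno function}\label{sec:reg}

If $x_0$ is rational, or if $\tau(x_0)=+\infty$, the required lower bound is $h^1_B(x_0)\ge0$, which was deduced from \eqref{unif}. Otherwise, let $0<\al<1/\tau(x_0)$ and choose $\sigma$ with $\tau(x_0)<\sigma<1/\al$. Only finitely many rationals satisfy $|x_0-r|\le q^{-\sigma}$, so \eqref{dioph} holds at $y=x_0$ for some $\kappa>0$. Since $\al<1/2$, Proposition \ref{key} gives
\[
M_{x_0,\rho}\big(B-B(x_0)\big)=O(\rho^\al)\qquad(\rho\to0).
\]
Hence $h^1_B(x_0)\ge1/\tau(x_0)$, and Theorem \ref{main} is proved. \qed

\section{Other pointwise exponents}\label{sec:other}

Both statements of this section are due to Jaffard and Martin \cite{JM}.

\subsection{The primitive of $B$}

The H\"older exponent $h_F(x_0)$ of a continuous function $F$ is the supremum of the $\beta\ge 0$ such that $F(x)-P(x)=O(|x-x_0|^\beta)$ near $x_0$, for some polynomial $P$ of degree less than $\beta$.

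\begin{prp}
A primitive $F$ of $B$ satisfies $h_F=1+h^1_B$ everywhere.
\end{prp}

\begin{proof}
Integrating the $T^1_\al$ condition gives $h_F\ge1+h^1_B$. Conversely, suppose that $0<\al<\min(1,h_F(x_0)-1)$. Near $x_0$, the function $F$ is then affine up to $O(|x-x_0|^{1+\al})$, so that
\[
h\,\Delta_{r,h}(B)=2F(r+h)-F(r)-F(r+2h)=O\big((|x_0-r|+2h)^{1+\al}\big).
\]
By Lemma \ref{haar}, the inequality between the two ends of \eqref{test} holds again. As in Section \ref{sec:irreg}, it forces $x_0\notin\Q$ and $\al\le1/\tau(x_0)$.
\end{proof}

\subsection{The case $p>1$}

\begin{prp}
For $1<p<\infty$, we have $B\in L^p_{loc}(\R)$ and $h^p_B=h^1_B$ everywhere.
\end{prp}

\begin{proof}
We check that Lemma \ref{count}, the bound \eqref{unif} and Proposition \ref{key} hold with $M^p$ in place of $M$, the constants now depending on $p$.

In the proof of Lemma \ref{count}, let $S_j$ be the sum of the (at most $17\cdot4^j$) pulses retained for $Q=2^j\rho^{-1/2}$. At most $17$ of them are nonzero at a given point $x$, since their centers then lie in $\cN(x)$. By \eqref{size}, $\int_\R f_r^p\le Cq^{-p-2}$. Therefore $\int_\R S_j^p\le C4^jQ^{-p-2}=C\rho Q^{-p}$, and $M^p_{y,\rho}(S_j)\le C2^{-j}\rho^{1/2}$. Minkowski's inequality gives the second bound in \eqref{nearfar}.

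For $\rho\le1$, we have
\[
M^p_{y,\rho}(f_r)\le\frac1q\left(\int_0^1\log^p\frac1{\rho u}\,du\right)^{1/p}\le\frac Cq\log(e/\rho),
\]
which gives \eqref{unif}. Finally, $\int_{-1}^1|\log|1+su||^p\,du$ is at most $2(2s)^p$ if $s\le1/2$, and at most $2\log^p(1+s)+C/s$ otherwise. It is thus at most $Cs^{\al p}$, and the proof of Proposition \ref{key} applies with this bound in place of \eqref{log}.

The argument of Section \ref{sec:reg} and Theorem \ref{main} now give $h^p_B\ge h^1_B$. The converse inequality holds because $M\le M^p$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

After Lemma \ref{pulses}, the definition of $B$ was never used again. Theorem \ref{main} therefore holds for any series $\sum_{r\in\Q}f_r$ whose terms satisfy \eqref{size} and \eqref{shape}. Neither periodicity nor a functional equation is needed.

We have replaced logarithms by small powers wherever this shortened the argument. This has no effect on the exponents, but it loses endpoint information. In particular, we have not reproved the exact modulus of continuity at badly approximable numbers, which is a separate result of \cite{JM}.

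\end{document}
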